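\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{lemgl}{Lemma}
\theoremstyle{definition}
\newtheorem{remsgl}{Remarks}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\mc}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}

\title[Frobenius summands of rings of invariants]{On the cohomology of Frobenius kernels and the Frobenius summands of rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$ and let $V$ be a $G$-module.
When $G$ is linearly reductive, Smith and Van den Bergh proved that $k[V]^G$ has finite $F$-representation type:
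only finitely many indecomposable modules occur when it is decomposed over its subrings of $p^r$-th powers.
Using the cohomology of the Frobenius kernels $G_r$, we show that this is false for connected reductive groups in general.
It fails in every characteristic, and it fails when $k[V]$ has a good filtration.
In particular, the ring of invariants of $m\ge2$ matrices of size $d\ge44$ under simultaneous conjugation never has finite $F$-representation type.
We also extend this to the symplectic and orthogonal Lie algebras.
\end{abstract}

\maketitle

\section*{Introduction}
We work over an algebraically closed field $k$ of prime characteristic $p$, and we write $q=p^r$.
Take a connected reductive group $G$, with Lie algebra $\g$ and Frobenius kernels $G_r$, and a finite dimensional $G$-module $V$.
The infinitesimal invariants $k[V]^{G_r}$ and the groups $H^i(G_r,k[V])$ are modules over the ring $k[V]^q$ of $q$-th powers.
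For the adjoint module they are well behaved: under the standard hypotheses, Tange \cite{T} proved that $H^1(G_r,k[\g])=0$ for all $r$.
His aim was to understand the infinitesimal invariants of quotient rings $k[\g]/I$.

Infinitesimal invariants also govern the Frobenius map of the ring $R=k[V]^G$, because $R=(k[V]^{G_r})^G$.
Write $F^r_*R$ for $R$ viewed as a module over its $q$-th powers.
One says that $R$ has \emph{finite $F$-representation type} (FFRT) if the modules $F^r_*R$, $r\ge1$, have only finitely many indecomposable summands between them.
Smith and Van den Bergh \cite{SVdB} introduced this property and proved that $k[V]^G$ has it when $G$ is linearly reductive.
In characteristic $p$ the only connected groups of this kind are tori.
Their theorem therefore leaves open the case of main interest: does $k[V]^G$ have FFRT for connected reductive $G$, at least when $p$ is large or $k[V]$ has a good filtration?

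We show that the answer is no, already for several copies of the adjoint module.

\medskip
\noindent\emph{Let $G=\GL_d$, or let $p\ne2$ and let $G$ be $\Sp_{2d}$, $\SO_{2d}$ or $\SO_{2d+1}$.
Assume that $m\ge2$ and $d\ge44$, or that $m\ge32$ and $d\ge15$. Then $k[\g^m]^G$ does not have FFRT.}
\medskip

\noindent The bounds do not depend on $p$, and all these rings are strongly $F$-regular.

Here is the plan of the paper.
Section~\ref{s.prelim} collects what we need on graded modules, \'etale slices and vector bundles on curves.
In Section~\ref{s.H} we prove Theorem~\ref{thm.support}, which determines the support of certain cohomology groups of a solvable group $H$.
In Section~\ref{s.Gr} we find these groups inside the $G_r$-cohomology of a quotient ring of $k[V]$, for all large $r$.
We deduce Theorem~\ref{thm.quiver}, an explicit counterexample for $\GL_9\times\GL_5$.
In Section~\ref{s.adjoint} we derive the statement above, which is Theorem~\ref{thm.adjoint}.

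We say a few words about earlier work.
FFRT has strong consequences, such as simplicity of the ring of differential operators of a strongly $F$-regular graded ring \cite{SVdB} and finiteness properties of local cohomology \cite{TT}.
The main positive result for a group that is not linearly reductive is due to Raedschelders, \v Spenko and Van den Bergh \cite{RSV1,RSV2}.
They proved FFRT for the vector invariants of ${\rm SL}_2$, that is, for the coordinate ring of the Grassmannian ${\rm Gr}(2,n)$, when $p\ge\max(n-2,3)$.
The use of Frobenius kernels in this problem comes from their work.
On the negative side, there are strongly $F$-regular hypersurfaces without FFRT \cite{TT}.
Hashimoto and Singh \cite{HS} found a ring of invariants without FFRT for a finite $3$-group over the algebraic closure of $\mathbb F_3(t)$.
I know of no earlier counterexample for a connected reductive group.

The proof runs as follows.
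We restrict to the Frobenius neighbourhood of the attracting set of a cocharacter and take $G_r$-cohomology.
The components of nearly extreme weight turn out to be the Frobenius direct images of a coherent sheaf that does not depend on $r$.
We show that one such sheaf is supported exactly where a unipotent group fails to act freely.
This step uses characteristic $p$ in an essential way.
We choose $V$ so that this locus is a family of plane quartics, and on such a family the Frobenius direct images have summands of unbounded rank.

Two ideas here are borrowed.
Weights of local cohomology along attracting sets were used by Van den Bergh \cite{VdB} to study modules of covariants.
Vector bundles on curves were used to obstruct FFRT in \cite{SVdB,HO,M}.

\section{Preliminaries}\label{s.prelim}
Our reference for group schemes and their cohomology is \cite{Jan}.
For an ideal $I$ we write $I^{[q]}$ for the ideal generated by the $q$-th powers of its elements.
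For a module or sheaf $M$ we write $F^r_*M$ for $M$ with each function $a$ acting as $a^q$.

\subsection{Finite $F$-representation type and gradings}\label{ss.graded}
We use the weakest of the usual definitions.
A ring $R$ has FFRT if there is a finitely generated module $M$ such that every $F^r_*R$ is a direct summand of a finite direct sum of copies of $M$.
This property passes to the completion at any maximal ideal.

Let $R=k[V]^G$ with $G$ reductive, and let $D$ be a torus of $G$-module automorphisms of $V$ that contains the scalars.
Then $R$ is graded by the character group $X(D)$, and $F^r_*R$ is graded by $q^{-1}X(D)$.
The degrees of an indecomposable graded summand of $F^r_*R$ lie in one coset of $X(D)$.
So such a summand is a shift of an $X(D)$-graded module.
Let $R^+$ be the maximal ideal of the origin and let $\hat R$ be the completion at $R^+$.
The next lemma is standard, compare \cite{GG}.

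\begin{lemgl}\label{lem.graded}
\begin{enumerate}[{\rm(i)}]
\item The following are equivalent:
{\rm(a)} $R$ has FFRT; {\rm(b)} $\hat R$ has FFRT;
{\rm(c)} there are finitely many $X(D)$-graded modules such that each $F^r_*R$ is a direct sum of shifts of them.
\item If $k[V_1\oplus V_2]^G$ has FFRT, then so has $k[V_1]^G$.
\end{enumerate}
\end{lemgl}
\begin{proof}
(i). The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear.
For (b)$\Rightarrow$(c), let $M$ be a finitely generated indecomposable graded module.
By the Krull--Schmidt theorem over $\hat R$, it suffices to show that $\hat M$ is indecomposable and determines $M$ up to shift.

The finite dimensional algebra $\Lambda=\End_R(M)/R^+\End_R(M)$ is graded, and its component of degree $0$ is local.
The torus $D$ acts on the semisimple algebra $\Lambda/{\rm rad}\,\Lambda$, so it fixes a complete set of primitive idempotents there.
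It follows that $\Lambda/{\rm rad}\,\Lambda=k$. Hence $\End_{\hat R}(\hat M)$ is local.

Let $M'$ be a second indecomposable graded module with $\hat M\cong\hat M'$.
Then there are maps $f:M\to M'$ and $g:M'\to M$ such that $gf$ is a unit in $\Lambda$.
Since $\Lambda$ is local, we may take $f$ and $g$ homogeneous.
Then $gf$ has degree $0$ and is an automorphism by the graded Nakayama lemma. So $M$ is a shift of $M'$.

(ii). Let $D$ scale $V_1$ and $V_2$ separately, and consider the degree in $V_2$.
The module $F^r_*(k[V_1]^G)$ is the component of degree $0$ of $F^r_*(k[V_1\oplus V_2]^G)$, which has no negative degrees.
So it is a direct sum of lowest components of the modules in (c).
\end{proof}

\subsection{\'Etale slices}\label{ss.slices}
We need Luna's slice theorem in the form proved by Bardsley and Richardson \cite[\S7]{BR}.
Let $v\in V$ have a closed and separable orbit, and let $N$ be a $G_v$-stable complement in $V$ to the tangent space of that orbit.
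Then the completion of $k[V]^G$ at the image of $v$ is isomorphic to the completion of $k[N]^{G_v}$ at the origin.
With Lemma~\ref{lem.graded} this gives the following.

\begin{lemgl}\label{lem.slice}
In this situation, if $k[V]^G$ has FFRT, then so has $k[N']^{G_v}$ for every $G_v$-module summand $N'$ of $N$.\qed
\end{lemgl}

\subsection{A lemma on families of curves}
By a theorem of Sun \cite[Thm.~2.2]{Sun}, the Frobenius direct image of a stable bundle on a smooth projective curve of genus at least $2$ is stable.

\begin{lemgl}\label{lem.curves}
Let $Z\to B$ be a smooth projective morphism onto a smooth irreducible variety, whose fibres are connected curves of genus $g\ge2$.
Let $\mc E$ be a nonzero torsion-free coherent sheaf on $Z$.
Then in every direct sum decomposition of $F^r_*\mc E$ some summand has rank at least $q$.
\end{lemgl}
\begin{proof}
The locus where $\mc E$ is not locally free has codimension at least $2$.
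After shrinking $B$ we may assume that it is empty.
Let $C$ be the fibre over a closed point $t$.
Then $(F^r_*\mc E)|_C=F^r_*(\mc E/\m_t^{[q]}\mc E)$.
By flatness, a composition series of $\mc O_B/\m_t^{[q]}$ gives a filtration of this bundle in which every section is $F^r_*(\mc E|_C)$.

Filter $\mc E|_C$ with stable sections $\mc E_1,\ldots,\mc E_l$, where $\mc E_1$ is a subbundle of maximal slope.
The bundles $F^r_*\mc E_i$ are stable, and by Riemann--Roch their slopes are
$$\mu(F^r_*\mc E_i)=q^{-1}\big(\mu(\mc E_i)+1-g\big)+g-1\,.$$
So $(F^r_*\mc E)|_C$ contains the stable bundle $F^r_*\mc E_1$, and no subsheaf has larger slope.
The projection of $F^r_*\mc E_1$ to one of the summands is nonzero.
It is injective, since otherwise its image would have larger slope.
Finally, $F^r_*\mc E_1$ has rank at least $q$.
\end{proof}

\section{The cohomology groups $H^i(H,\mc L)$}\label{s.H}
In this section and the next we put
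$$E_1=k^8,\quad E_2=k^4,\quad W_i=E_i\oplus ke_i,\quad G=\GL(W_1)\times\GL(W_2)\,.$$
Let $H$ be the subgroup of $G$ that acts trivially on $E_1$ and $E_2$. Then $H=T\ltimes U$.
Here the torus $T=\mathbb G_m^2$ scales $e_1$ and $e_2$, and $h=(h_1,h_2)$ in the vector group $U=E_1\oplus E_2$ sends $e_i$ to $e_i+h_i$.
Consider the $G$-module
$$X=\Hom(W_1,W_2)^3\oplus W_1^*\oplus W_2^*\,.$$
We write a point of $X$ as $(\xi_1,\xi_2,\xi_3,\phi_1,\phi_2)$, with
$$\xi_l=\begin{pmatrix}P_l&u_l\\ y_l&x_l\end{pmatrix},\qquad \beta_i=\phi_i|_{E_i},\qquad c_i=\phi_i(e_i)\,.$$
Thus $P_l\in\Hom(E_1,E_2)$, $u_l\in E_2$, $y_l\in E_1^*$ and $x_l\in k$.
We use the same letters for the coordinate functions.

The $36$ coordinates $y,\beta$ are $U$-invariant $T$-eigenvectors, and the $12$ coordinates $\beta$ are $H$-invariant.
On the subspace $y=\beta=0$, an element $h\in U$ fixes $P$, $x$ and $c$, and acts on $u$ by
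\begin{equation}\label{eq.action}
u\mapsto u+\sigma(h),\qquad \sigma(h)=(x_lh_2-P_lh_1)_{l=1,2,3}\in E_2^3\,.
\end{equation}
The map $\sigma$ is a $12\times12$ matrix. Its determinant $\theta(P,x)$ is homogeneous of degree $4$ in $x$.

Let $\gamma$ be the cocharacter of $G$ for which $\gamma(t)$ multiplies $E_1$ and $E_2$ by $t$ and fixes $e_1$ and $e_2$.
We give the linear functions on a weight space of weight $w$ the degree $w$.
Then the coordinates $u$ and the linear coordinates on $U$ have degree $1$, the coordinates $P,x,c$ have degree $0$, and $y,\beta$ have degree $-1$.
We refer to this simply as the \emph{degree}.
We also keep track of the polynomial degree in $\phi_2$, which we call the \emph{second grading}.

Put $\mc O=k[X][c_1^{-1},c_2^{-1}]$, and let $I\subseteq\mc O$ be the ideal generated by the coordinates $y,\beta$.
The $T$-invariants in $k[P,x,c_1^{\pm1},c_2^{\pm1}]$ form the polynomial ring
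$$A=k[P,\bar x],\qquad \bar x_l=x_lc_2/c_1\,.$$
In the second grading $P$ has degree $0$ and $\bar x$ has degree $1$.
From now on $\theta$ means $\theta(P,\bar x)\in A$.

By \eqref{eq.action}, the $q$-th powers of the $c_i$ and of the elements of $A$ are $U$-invariant modulo $I^{[q]}$.
So
$$Q_r=\mc O/I^{[q]}$$
is an $H$-module, on which $A^q$ acts by $H$-module endomorphisms.
Let $\omega$ be the product of the coordinates $y,\beta$, and put
$$\mc L=\varinjlim_r\ \omega^{-q}Q_r\,.$$
This $H$-module is the top local cohomology of $\mc O$ with support in $I$.
It is free over $k[P,x,u,c_1^{\pm1},c_2^{\pm1}]$ on the monomials in $y,\beta$ in which all exponents are negative.
The submodule $\omega^{-q}Q_r$ is spanned by those in which all exponents are at least $-q$.
We shift the degree on $\mc L$ so that $\omega^{-1}$ has degree $0$. Then $\mc L$ has no negative degrees.

Let $N^{i,j}$ be the component of degree $j\ge0$ of $H^i(H,\mc L)=H^i(U,\mc L)^T$.

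\begin{lemgl}\label{lem.stable}
Assume that $q>j$, and put $d_r=-36(q-1)$.
\begin{enumerate}[{\rm(i)}]
\item Letting $a\in A$ act as $a^q$ makes $N^{i,j}$ a finitely generated $A$-module, which we denote by $N^{i,j}_r$.
We have $N^{i,j}_{r+1}=F_*N^{i,j}_r$.
\item The component of degree $d_r+j$ of $H^i(U_r,Q_r)^T$ is isomorphic to $N^{i,j}$.
The isomorphism is $A^q$-linear and respects the second grading up to a shift.
\end{enumerate}
\end{lemgl}
\begin{proof}
The modules $\mc L$ and $\omega^{-q}Q_r$ agree in degrees below $q$, and so do $k[U]$ and $k[U_r]$.
None of them has negative degrees.
So the Hochschild complexes $C^\bullet(U,\mc L)$ and $C^\bullet(U_r,\omega^{-q}Q_r)$ agree in degree $j$.
Their $T$-invariants in that degree form a complex of finitely generated $A^q$-modules. This proves (i).

Choose a Laurent monomial $\mu$ in $c_1,c_2$ with the same $T$-weight as $\omega$.
Multiplication by $\mu^q\omega^{-q}$ is an $A^q$-linear isomorphism of $H$-modules $Q_r\to\omega^{-q}Q_r$.
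It sends the component of degree $d_r+j$ to the component of degree $j$. This proves (ii).
\end{proof}

In particular, the support of $N^{i,j}_r$ in $\Spec\,A$ does not depend on $r$. We call it the support of $N^{i,j}$.

\begin{thmgl}\label{thm.support}
\begin{enumerate}[{\rm(i)}]
\item For $i\ge1$, the support of $N^{i,j}$ is contained in the hypersurface $\theta=0$.
\item Every point of this hypersurface, closed or not, lies in the support of $N^{i,j}$ for some $j\ge0$ and some $i$ with $1\le i\le13$.
\end{enumerate}
\end{thmgl}
\begin{proof}
Let $\Sigma\subseteq A$ be a multiplicative set.
The localisation $\mc L_\Sigma$ is the union of the localisations of the modules $\omega^{-q}Q_r$ at $\Sigma^q$.
So it is an $H$-module, and $H^i(H,\mc L_\Sigma)=\bigoplus_j(N^{i,j})_\Sigma$.

(i). Filter $\mc L[\theta^{-1}]$ by the annihilators of the powers of $I$.
Since $y,\beta$ are $U$-invariant, each section is a direct sum of copies of the $U$-module $(\mc O/I)[\theta^{-1}]$.
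Over this ring $\sigma$ is invertible.
By \eqref{eq.action} the ring is therefore the tensor product of $k[U]$ and a trivial module.
Hence $H^i(U,\mc L[\theta^{-1}])=0$ for $i\ge1$.

(ii). The formation of $N^{i,j}$ commutes with extension of the ground field.
So it is enough to treat a closed point $v=(P,\bar x)$, with $k$ an arbitrary algebraically closed field.
Let $\Sigma$ consist of the elements of $A$ that do not vanish at $v$.
Suppose, for a contradiction, that $H^i(H,\mc L_\Sigma)=0$ for $1\le i\le13$.

Let $\mc L'\subseteq\mc L_\Sigma$ be the common kernel of the $12$ coordinates $\beta$.
These coordinates are $H$-invariant, and their Koszul complex is an exact sequence of $H$-modules
$$0\to\mc L'\to\mc L_\Sigma\to\mc L_\Sigma^{\oplus12}\to\cdots\to\mc L_\Sigma\to0$$
with $13$ terms after $\mc L'$. It follows that $H^{13}(H,\mc L')=0$.

On $\mc L'$ the units $c_1,c_2$ act by $U$-module automorphisms, because they are $U$-invariant modulo the $\beta$.
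Their weights form a basis of the character group of $T$.
So all $T$-weight spaces of $H^{13}(U,\mc L')$ are isomorphic, and we get $H^{13}(U,\mc L')=0$.
As $U$ is unipotent, this group is the socle of the term of degree $13$ in a minimal injective resolution of $\mc L'$.
So $\mc L'$ has finite injective dimension over $U$.

Since $\theta(v)=0$, there is a nonzero $h\in U$ in the kernel of $\sigma$ at $v$.
Let $\Gamma\cong\alpha_p$ be the first Frobenius kernel of the line $kh$.
Injective $U$-modules are injective over $\Gamma$, and $\Gamma$-modules are the same as modules over the self-injective algebra $k[t]/(t^p)$.
Hence $\mc L'$ is a free $\Gamma$-module.

Let $X'\subseteq X$ be the subspace $\beta=0$.
Let $w\in X'$ be the point with the same $P$ as $v$ and with $x=\bar x$, $c_1=c_2=1$, $u=y=0$.
By \eqref{eq.action}, $\Gamma$ fixes $w$.
Form the Koszul complex of $\mc L'$ on the functions $(\eta-\eta(w))^p$, where $\eta$ runs over the coordinates $P,x,c,u,y$ of $X'$.
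These functions are $\Gamma$-invariant, so this is a bounded complex of free $\Gamma$-modules.
The explicit basis of $\mc L$ shows that it has exactly one nonzero cohomology group.
That group is $k[X']/\m_w^{[p]}$, multiplied by the invariant $\prod y^{-p}\prod\beta^{-1}$.
So $k[X']/\m_w^{[p]}$ is a free $\Gamma$-module.

However, $\Gamma$ fixes $w$, so evaluation at $w$ splits off the constants as a trivial $\Gamma$-module summand. This is a contradiction.
\end{proof}

\section{The cohomology groups $H^i(G_r,k[S_r])$}\label{s.Gr}
We keep the notation of Section~\ref{s.H} and put
$$V=\Hom(W_1,W_2)^3\oplus(W_1\oplus W_1^*\oplus W_2\oplus W_2^*)^{31},\qquad R=k[V]^G\,.$$
Write $V=Y\oplus X\oplus V'$, where
$$Y=W_1^8\oplus W_2^4,\qquad V'=W_1^{23}\oplus(W_1^*)^{30}\oplus W_2^{27}\oplus(W_2^*)^{30}\,.$$
Let $z\in Y$ consist of the standard bases of $E_1$ and $E_2$.
Its orbit is open and its scheme-theoretic stabiliser is $H$.
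Consider the $H$-stable affine subvariety
$$S=\{z\}\times\Spec(\mc O/I)\times V'$$
of $V$. Its Frobenius neighbourhood $S_r$ is $G_r$-stable and is given by
$$k[S_r]=k[Y]/\m_z^{[q]}\ot Q_r\ot k[V']\,.$$
The ring $A$ consists of $T$-invariant functions on $S$.

Pairing the covectors with the vectors in $V'$ gives two matrices with entries in $R$, one for $W_1$ and one for $W_2$.
Let $f_1,\ldots,f_n\in R$ be all products of a $9\times9$ minor of the first with a $5\times5$ minor of the second.
They vanish simultaneously exactly where one of the four families of vectors or covectors fails to span.
This locus has codimension $23-8=15$ in $V'$.

For a module $M$ over $R$, let $\check C(M)$ be the \v Cech complex $\bigoplus_aM_{f_a}\to\bigoplus_{a<b}M_{f_af_b}\to\cdots$, starting in degree $0$.
We define an additive functor from $R$-modules to $A$-modules by
$$\Phi^i(M)=H^i\big(\check C(k[S]\ot_RM)\big)^T\,,$$
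where $T$ acts on the factor $k[S]$.

\begin{lemgl}\label{lem.comparison}
For $i\le13$ there is a natural isomorphism of $A$-modules
$$\Phi^i(F^r_*R)\cong F^r_*\big(H^i(U_r,Q_r\ot k[V'])^T\big)\,.$$
\end{lemgl}
\begin{proof}
Let $f$ be a nonempty product of some of the $f_a$.
On the open set $V_f$ certain vectors form bases of $W_1$ and $W_2$.
So $V_f\cong G\times\Spec\,R_f$ as $G$-varieties, and
$$k[V]_f^{G_r}=k[V]_f^q\ot_{R_f^q}R_f\,.$$
Moreover $V_f$ is a $G_r$-torsor over the spectrum of this ring.
We now change base along $k[V]^q\to k[S]^q$.
We find that the terms of $\check C(k[S_r])$ are coordinate rings of $G_r$-torsors over affine schemes, hence $G_r$-acyclic, and that
$$\check C(k[S]\ot_RF^r_*R)\cong F^r_*\big(\check C(k[S_r])^{G_r}\big)\,.$$
By the codimension count above, $\check C(k[S_r])$ has cohomology $k[S_r]$ in degree $0$ and none in degrees $1,\ldots,13$.
So the cohomology of $\check C(k[S_r])^{G_r}$ in degree $i\le13$ is $H^i(G_r,k[S_r])$.

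Finally $k[Y]/\m_z^{[q]}=k[G_r/H_r]$.
So $k[S_r]=\ind_{H_r}^{G_r}(Q_r\ot k[V'])$, and Shapiro's lemma gives
$$H^i(G_r,k[S_r])=H^i(H_r,Q_r\ot k[V'])=H^i(U_r,Q_r\ot k[V'])^{T_r}\,.$$
It remains to take $T$-invariants.
\end{proof}

\begin{thmgl}\label{thm.quiver}
In every characteristic, the ring $R=k[V]^G$ does not have FFRT.
\end{thmgl}
\begin{proof}
Let $B$ be the open set of those triples $P$ for which $\theta(P,\cdot)$ defines a smooth plane quartic.
We first check that $B$ is not empty.
Every smooth plane quartic has an equation $\det(\sum_lx_lC_l)=0$ with $4\times4$ matrices $C_l$, see \cite[Prop.~3.1]{Be}.
Take for $P:E_1\to E_2^3$ an isomorphism onto the kernel of the surjection $(C_1,C_2,C_3):E_2^3\to k^4$.
Then $\theta(P,x)$ is a nonzero multiple of this determinant.

Let $Z\subseteq B\times\mathbb P^2$ be given by $\theta=0$.
Then $Z\to B$ is a smooth projective family of connected curves of genus $3$, and $Z$ is irreducible.
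Apply Theorem~\ref{thm.support} to the generic point of the cone over $Z$.
We obtain $i$ and $j$, with $1\le i\le13$, such that the support of $N^{i,j}$ over $B$ is exactly this cone.
We fix these $i$ and $j$.

Let $D$ be the torus that scales each of the summands $\Hom(W_1,W_2)$, $W_a$, $W_a^*$ of $V$ separately.
Extend $\gamma$ to a cocharacter of $G\times D$ by letting its $D$-component scale $Y$ by $t^{-1}$, fix $X$, and scale $V'$ by $t^{j+2}$.
This cocharacter fixes $z$, stabilises $S$ and commutes with $T$. All its weights on $V'$ are larger than $j$.
The cocharacter of $D$ that scales $\phi_2$ also stabilises $S$.
So $\Phi^i$ takes $X(D)$-graded $R$-modules to $A$-modules with a degree and a second grading, and it takes shifts to shifts.
The ring $A$ lies in degree $0$.
The isomorphism of Lemma~\ref{lem.comparison} respects both gradings, with the usual division by $q$ on $F^r_*$.

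Assume that $q>j$.
The Hochschild complex of the $U_r$-module $Q_r\ot k[V']$ lives in degrees at least $d_r$.
The nonconstant functions on $V'$ contribute nothing in degree $d_r+j$.
So Lemmas~\ref{lem.stable} and~\ref{lem.comparison} give:
\begin{enumerate}[(1)]
\item $\Phi^i(F^r_*R)$ lives in degrees at least $d_r/q$;
\item its component of degree $(d_r+j)/q$ is $N^{i,j}_r$, up to a shift of the second grading.
\end{enumerate}

Now suppose that $R$ has FFRT.
Let $M_1,\ldots,M_l$ be graded modules as in Lemma~\ref{lem.graded}(i)(c).
Then $\Phi^i(F^r_*R)$ is a direct sum of shifts of the $\Phi^i(M_a)$, and the degrees of each $\Phi^i(M_a)$ are integers.
By (1), $\Phi^i(F^r_*R)$ vanishes in the degrees $(d_r+j)/q-b$ for all integers $b\ge1$.
So a summand that contributes to (2) contributes its lowest nonzero component.
Hence there are finitely many graded $A$-modules such that, whenever $q>j$, the module $N^{i,j}_r$ is a direct sum of shifts of them.
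Those that occur are finitely generated, by Lemma~\ref{lem.stable}(i).

Fix $s$ with $p^s>j$. The second grading of $N^{i,j}_s$ takes values in $p^{-s}\mathbb Z$.
Each of the finitely many cosets of $\mathbb Z$ gives a coherent sheaf on $B\times\mathbb P^2$.
One of these sheaves, say $\mc N$, has support $Z$.
For $r\ge s$, the sheaf $F^{r-s}_*\mc N$ is obtained in the same way from one coset in $N^{i,j}_r$.
So there are finitely many coherent sheaves $\mc A_a$ on $B\times\mathbb P^2$ such that every $F^e_*\mc N$, $e\ge0$, is a direct sum of twists $\mc A_a(b)$.

Some power $\theta^{p^e}$ kills $\mc N$, and then $F^e_*\mc N$ is a sheaf on $Z$.
Let $\mc E\ne0$ be its quotient by its torsion subsheaf.
Passing to this quotient commutes with $F_*$ and with direct sums.
So every $F^r_*\mc E$ is a direct sum of sheaves whose ranks are bounded by the ranks of the $\mc A_a|_Z$.
This contradicts Lemma~\ref{lem.curves}.
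\end{proof}

\section{The invariants of several copies of the Lie algebra}\label{s.adjoint}
We return to general notation for $G$ and $\g$.

\begin{thmgl}\label{thm.adjoint}
Let $G=\GL_d$, or let $p\ne2$ and let $G$ be $\Sp_{2d}$, $\SO_{2d}$ or $\SO_{2d+1}$.
Assume that $m\ge2$ and $d\ge44$, or that $m\ge32$ and $d\ge15$.
Then neither $k[\g^m]^G$ nor its completion at the origin has FFRT.
\end{thmgl}
\begin{proof}
By Lemma~\ref{lem.graded}(i) it suffices to treat $k[\g^m]^G$ itself.

First let $G=\GL_d$. The points of $\g^m$ are the $d$-dimensional modules over the free algebra on $m$ generators.
Since $m\ge2$, this algebra has infinitely many simple modules of each dimension.
Choose pairwise non-isomorphic simple modules $L_1,L_2,L_3$ of dimensions
$$(n_1,n_2,n_3)=(2,2,d-28)\quad\text{or}\quad(n_1,n_2,n_3)=(1,1,d-14)\,,$$
according as we are in the first or the second case of the theorem.
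Let $v\in\g^m$ be the semisimple module $\bigoplus_aL_a\ot W_a$, where $W_1,W_2,W_3$ have dimensions $9,5,1$.
Its orbit is closed and separable, and $G_v=\prod_a\GL(W_a)$.

We recall the description of the slice at $v$, compare \cite{DZ}.
The differential $\g\to\g^m$ of the orbit map is the direct sum of the maps $\Hom_k(L_a,L_b)\to\Hom_k(L_a,L_b)^m$, each tensored with $\Hom(W_a,W_b)$.
So its image has a $G_v$-stable complement
$$N\cong\bigoplus_{a,b}\Ext^1(L_a,L_b)\ot\Hom(W_a,W_b)\,,$$
and $\dim\Ext^1(L_a,L_b)=(m-1)n_an_b$ for $a\ne b$.
This dimension is at least $3$ for $(a,b)=(1,2)$, and at least $31$ when exactly one of $a,b$ is $3$.
So $N$ has the module $V$ of Section~\ref{s.Gr} as a direct summand, where we identify $W_3$ with $k$.
The scalars in $G_v$ act trivially, so $k[V]^{G_v}=k[V]^{\GL(W_1)\times\GL(W_2)}$.
The assertion follows from Lemma~\ref{lem.slice} and Theorem~\ref{thm.quiver}.

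Now let $G$ be symplectic or orthogonal.
Let $x\in\g$ be the semisimple element that acts as $1$ on a maximal isotropic subspace, as $-1$ on a dual one, and as $0$ on their orthogonal complement.
The point $v=(x,0,\ldots,0)$ has a closed and separable orbit, and its stabiliser is $\GL_d$.
We have $\g=\mathfrak{gl}_d\oplus[\g,x]$.
So we can take $N=\mathfrak{gl}_d\oplus\g^{m-1}$, which has $\mathfrak{gl}_d^m$ as a direct summand.
Lemma~\ref{lem.slice} reduces the assertion to the first case.
\end{proof}

\begin{remsgl}
1.\ In Theorems~\ref{thm.quiver} and~\ref{thm.adjoint} the polynomial ring has a good filtration, see \cite[II.4.21, II.4.22]{Jan}.
So the rings of invariants are strongly $F$-regular by Hashimoto's theorem \cite{Ha}.
They are the reductions modulo $p$ of the corresponding rings in characteristic $0$, which are direct summands of polynomial rings.
For $\GL_d$ not one of these reductions has FFRT.\\
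2.\ Taking $G$-invariants is additive and sends $k[\g^m]^{G_r}$ to $k[\g^m]^G$.
So, in the situation of Theorem~\ref{thm.adjoint}, the graded $G$-equivariant $k[\g^m]$-modules $F^r_*(k[\g^m]^{G_r})$, $r\ge1$, have infinitely many indecomposable summands up to shift.
Here the $G$-action is untwisted by Frobenius.
This is in sharp contrast with the case $m=1$ of \cite{T}, where $k[\g]^G$ is a polynomial ring.\\
3.\ I do not expect the bounds on $d$ and $m$ to be optimal.
The method does not decide FFRT for small matrices, for the Grassmannians ${\rm Gr}(d,n)$ with $3\le d\le n-3$, or for determinantal rings.
In the last two cases the loci that would play the part of $\theta=0$ are finite unions of orbits, and I see no family of curves to which Lemma~\ref{lem.curves} applies.
\end{remsgl}

\end{document}
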